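\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\del}{\partial}
\newcommand{\Ns}{\mathcal N=2^*}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ds}{\mathcal D_s}

\begin{document}

\title{Nonlinear $\Ns$ hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ratio of shear viscosity to entropy density of the strongly coupled $\Ns$
plasma was shown in hep-th/0406200 to be independent of the masses. We extend
this universality to nonlinear transport, for arbitrary masses and for every
other Einstein-scalar flow driven by relevant operators of dimension at least
two. At second order in gradients we derive four relations among the ten
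independent transport coefficients. Two of them prove the Haack-Yarom identity
along the entire flow, as suggested by the numerical work of Kleinert and
Probst. The other two determine the non-conformal coefficients $\tau_\pi^*$ and
$\xi_1$. An exact symmetry of homogeneous flows gives further relations at every
higher order. We also prove the sharp bound $\lambda_2\le-\eta\ln2/(\pi T)$.
\end{abstract}

\section{Introduction}

Holography \cite{m} reduces transport in a strongly coupled plasma to the
classical dynamics of a black brane. Most of the resulting transport
coefficients depend on the model, which makes the exceptions valuable. The best
known exception is \cite{kss,bl}
\begin{equation}
\frac{\eta}{s}=\frac1{4\pi}\,.
\label{kss}
\end{equation}
Buchel \cite{b04} derived \eqref{kss} from the stress tensor correlators of the
$\Ns$ plasma \cite{pw,bl2}, for all values of the bosonic and fermionic masses
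$m_b$ and $m_f$. First-order transport is by now well understood.
Eq.~\eqref{kss} holds for general isotropic two-derivative duals, with or
without chemical potentials \cite{univ}. The bulk viscosity $\zeta$ is given by
the horizon formula of Eling and Oz \cite{eo}. The leading finite-coupling
correction to \eqref{kss} in the $\Ns$ plasma has also been computed \cite{b26}.

Less is known at higher orders. A neutral non-conformal fluid has fifteen
second-order coefficients \cite{rom}, defined in \eqref{const} below, of which
ten are independent \cite{bh,ms}. Following an observation in \cite{ehky},
Haack and Yarom \cite{hy} proved that \emph{conformal} holographic fluids obey
\begin{equation}
2\eta\tau_\pi-4\lambda_1-\lambda_2=0\,;
\label{hy}
\end{equation}
see \cite{acv} for a recent derivation. The identity is inherited by
dimensional reductions of conformal fluids \cite{ks,red}. Its extension to
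general non-conformal fluids was posed as a problem in \cite{gs}, and the
existence of similar relations at third order in \cite{gk}.

The closest work to ours is that of Kleinert and Probst \cite{kp}, who studied
flows driven by one operator of dimension three. They expressed five
combinations of second-order coefficients through the background (for $\kappa$
and $\tau_\pi$ see also \cite{frmn}) and proved
$2\eta\tau_\pi-2(\kappa-\kappa^*)-\lambda_2=0$. They proved \eqref{hy} to
leading order in the deformation, and found numerically that it persists along
two families of flows. We know of no proof beyond leading order. The $\Ns$
theory, which also involves an operator of dimension two, is outside their
class.

We treat any number of scalars with any potential, at any distance from
conformality. Let $c_s$ be the speed of sound, and define
\begin{equation}
\cI\equiv\eta\tau_\pi-\frac\kappa2+\kappa^*\,,\qquad
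\Ds\equiv s\frac{d}{ds}=c_s^2\,T\frac{d}{dT}\,.
\label{defI}
\end{equation}
Our main result is that
\begin{align}
2\lambda_1&=\kappa-\kappa^*\,,\label{R1}\\
\lambda_2&=2\cI-\kappa\,,\label{R2}\\
\eta\tau_\pi^*+\kappa^*&=2\cI-3\Ds\cI\,,\label{R3}\\
4\xi_1+\xi_5-\xi_6&=\Ds\cI-(1-c_s^2)\,\cI
+\frac{1}{2\pi T}\Big[\zeta-2\eta\Big(\frac13-c_s^2\Big)\Big].\label{R4}
\end{align}
These relations reduce the ten independent coefficients to six.
Eq.~\eqref{R2} is the Kleinert-Probst relation, extended to the whole class.
Together with \eqref{R1} it proves \eqref{hy}. For general flows \eqref{R1},
\eqref{R3} and \eqref{R4} are, to our knowledge, new. The bracket in \eqref{R4}
is exactly the deviation from the bulk viscosity bound proposed in \cite{b07}.

We obtain two further results. First, \eqref{R1} is the lowest member of an
infinite family. In a homogeneous flow the shear stress is odd, and the pressure
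is even, under reversal of the history of the shear. This gives at least
$\lfloor n/2\rfloor$ relations at order $n$ in gradients. Second,
\begin{equation}
\lambda_2\le-\frac{\eta\,\ln2}{\pi T}\,,
\label{bound}
\end{equation}
with equality only for the conformal black brane.

The reversal symmetry is an exact property of the bulk equations. The transport
relations are derived in the usual formal gradient expansion, and its
convergence plays no role. Section 2 sets up the problem and recovers the known
first-order results. Section 3 contains the derivations, an extension of
\eqref{hy} and \eqref{R1}--\eqref{R3} to nonzero chemical potentials, and two
checks of \eqref{R4}.

\section{$\Ns$ plasma under homogeneous strain}

\subsection{The geometry}

We consider the five-dimensional action
\begin{equation}
S=\frac1{16\pi G}\int d^5x\sqrt{-g_5}\,
\Big(R-\frac12\,\del\Phi\cdot\del\Phi-V(\Phi)\Big),\qquad V(0)=-12\,.
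\label{action}
\end{equation}
The scalars $\Phi^I$ are dual to operators of dimensions $2\le\Delta_I<4$, with
constant sources. The $\Ns$ theory with $N_c$ colors is the case \cite{pw,b04}
\begin{equation}
\Phi=(\sqrt{24}\,\alpha,\sqrt8\,\chi)\,,\quad
V=-4e^{-4\alpha}-8e^{2\alpha}\cosh2\chi+e^{8\alpha}\sinh^22\chi\,,\quad
G=\frac{\pi}{2N_c^2}\,.
\end{equation}

We strain the plasma by placing it in the boundary metric
\begin{equation}
g_{\mu\nu}dx^\mu dx^\nu=-dt^2+a(t)^2\gamma_{ij}(t)\,dx^idx^j\,,\qquad
\det\gamma=1\,.
\label{bdy}
\end{equation}
The matrix $\gamma$ need not be diagonal or close to the identity. The fluid
velocity is $u=\del_t$. Its expansion and its shear $\sigma^i{}_j$ are
\begin{equation}
\theta=3\dot a/a\,,\qquad \sigma=\gamma^{-1}\dot\gamma\,,\qquad
X\equiv\tr\sigma^2\,.
\end{equation}
In ingoing coordinates the dual metric is
\begin{equation}
ds_5^2=2\,dt\,dr-f\,dt^2+\Sigma^2M_{ij}\,dx^idx^j\,,\qquad \det M=1\,,
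\label{bulk}
\end{equation}
where $f,\Sigma,M$ and $\Phi$ depend on $(t,r)$. On bulk fields a dot means
$\del_t$ and a prime means $\del_r$, while $d/dt$ is the derivative along a
specified curve $r(t)$. With indices $b,c\in\{t,r\}$, set
\begin{equation}
v=\Sigma^3\,,\qquad j_b=M^{-1}\del_bM\,,\qquad
Y_{bc}=\frac12\,\del_b\Phi\cdot\del_c\Phi+\frac14\tr j_bj_c\,.
\end{equation}
Let $\nabla$ be the connection of the two-dimensional metric
$q=2\,dt\,dr-f\,dt^2$. Its nonzero components are
$\Gamma^t_{tt}=-\Gamma^r_{tr}=f'/2$ and $\Gamma^r_{tt}=(ff'-\dot f)/2$. The full
set of field equations is
\begin{align}
-\frac12f''q_{bc}-\frac3\Sigma\nabla_b\nabla_c\Sigma&=Y_{bc}+\frac V3\,q_{bc}\,,
\label{e1}\\
2\dot v'+(fv')'&=-Vv\,,\label{e2}\\
\nabla^b(v\,j_b)&=0\,,\label{e3}\\
\nabla^b(v\,\del_b\Phi)&=v\,\del_\Phi V\,.\label{e4}
\end{align}

One combination of these will be important. Define
\begin{equation}
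w=\frac{a^2f}{\Sigma^2}\,,\qquad
\cW=vf'-\frac23fv'-\frac43\dot v+\frac23\theta v\,.
\end{equation}
The $tt$ component of \eqref{e1}, multiplied by $2v/f$, reads
\[
(vf')'+\frac{f'\dot v-\dot fv'}{f}+\frac23Vv
=\frac{2v}{f}\Big(Y_{tt}+\frac{3\ddot\Sigma}{\Sigma}\Big).
\]
Eliminating $V$ with \eqref{e2} gives
\begin{equation}
\cW'=v'\,\del_t\ln w-\dot v\,\del_r\ln w
+\frac{2v}{f}\Big(Y_{tt}+\frac{3\ddot\Sigma}{\Sigma}\Big).
\label{Weq}
\end{equation}

In equilibrium $M$ is constant, and $f$ has a simple zero at the horizon $r_H$,
with $f'(r_H)=4\pi T$ and $v_H=4Ga^3s$. Eq.~\eqref{Weq} then integrates to
\begin{equation}
vf\,\del_r\ln w=4\pi T\,v_H\,.
\label{static}
\end{equation}
Thus $w$ increases from $0$ at the horizon to $1$ at the boundary, where
$w=1+O(\Sigma^{-4})$. We work on any smooth branch of such black branes,
parametrized by $s$ at fixed sources.

\subsection{Boundary renormalization}

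We cut the geometry off at the surface $r=r_c(t)$ on which $\Sigma=\Lambda a$.
Its induced metric $h_{\mu\nu}$ has lapse $N=(f-2\dot r_c)^{1/2}$, and its unit
normal is $n=N^{-1}\big(\del_t+(f-\dot r_c)\del_r\big)$. The stress tensor is
\cite{ren}
\begin{equation}
\sqrt{-g}\,T^\mu{}_\nu=\lim_{\Lambda\to\infty}\bigg[
\frac{\sqrt{-h}}{8\pi G}\big(K\delta^\mu_\nu-K^\mu{}_\nu\big)
+2h_{\nu\lambda}\frac{\delta S_{ct}}{\delta h_{\mu\lambda}}\bigg],
\label{BY}
\end{equation}
with counterterms of the form
\begin{equation}
S_{ct}=-\frac1{16\pi G}\int d^4x\sqrt{-h}\,\Big(U_0+U R
+U_{IJ}\,\del\Phi^I\del\Phi^J+c_1R_{\mu\nu}R^{\mu\nu}+c_2R^2\Big).
\label{ct}
\end{equation}
Here $U_0,U,U_{IJ}$ are functions of $\Phi$, $U(0)=\frac12$, and the
coefficients may depend on $\ln\Lambda$. Four-derivative terms containing
scalars vanish in the limit because the operators are relevant. The $\Ns$
counterterms of \cite{b04} are of this form. We need only the form \eqref{ct},
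so \eqref{R1}--\eqref{R4} hold in every renormalization scheme.

The extrinsic curvature of the cutoff surface is
\begin{equation}
K^t{}_t=\frac{ff'-\dot f-3f'\dot r_c+2\ddot r_c}{2N^3}\,,\qquad
K^i{}_j=(n\cdot\del\ln\Sigma)\,\delta^i_j+\frac12\,(n^bj_b)^i{}_j\,.
\label{K}
\end{equation}
Write $T^t{}_t=-\epsilon$ and $T^i{}_j=(P+\Pi)\delta^i_j+\cS^i{}_j$, with $\cS$
traceless. Throughout, $P$, $s$ and $T$ are the equilibrium functions of the
exact energy density $\epsilon$. The term $U_0$ contributes a multiple of
$\delta^\mu_\nu$, so it drops out of both $\cS$ and $\epsilon+P+\Pi$. Denoting
terms with at least $n$ boundary derivatives by $O(\del^n)$, we find from
\eqref{BY}--\eqref{K}
\begin{align}
16\pi G\,a^3\cS&=\lim_{\Lambda\to\infty}\bigg[-\cF
+\frac{d}{dt}\Big(\frac{vU}{N}M^{-1}\frac{dM}{dt}\Big)\bigg]_{r_c}+O(\del^4)\,,
\label{Sbdy}\\
16\pi G\,a^3(\epsilon+P+\Pi)&=\lim_{\Lambda\to\infty}
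\bigg[\cW-v\,\frac{d\ln w}{dt}\bigg]_{r_c}+O(\del^2)\,.
\label{Wbdy}
\end{align}
The quantity
\begin{equation}
\cF=v\Big(j_t+\Big(f-\frac{dr}{dt}\Big)j_r\Big)
\label{flux}
\end{equation}
is the flux of the conserved current \eqref{e3} through a curve $r(t)$. The
second term in the bracket of \eqref{Wbdy} is $O(\Lambda^{-1})$ at first order
in gradients, and can be dropped.

\subsection{The hydrodynamics}

We use the Landau frame,
$T^{\mu\nu}=\epsilon u^\mu u^\nu+(P+\Pi)\Delta^{\mu\nu}+\cS^{\mu\nu}$ with
$\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. Angle brackets denote the transverse
symmetric traceless part. We set $D=u\cdot\nabla$,
$\sigma_{\mu\nu}=2\nabla_{\langle\mu}u_{\nu\rangle}$ and
$\Omega_{\mu\nu}=\frac12\Delta_\mu^\alpha\Delta_\nu^\beta
(\nabla_\alpha u_\beta-\nabla_\beta u_\alpha)$, where $\nabla$ now refers to the
boundary metric. To second order \cite{rom},
\begin{equation}
\begin{split}
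\cS^{\mu\nu}={}&-\eta\sigma^{\mu\nu}
+\eta\tau_\pi\Big({}^{\langle}D\sigma^{\mu\nu\rangle}
+\frac\theta3\sigma^{\mu\nu}\Big)+\eta\tau_\pi^*\frac\theta3\sigma^{\mu\nu}\\
&+\kappa R^{\langle\mu\nu\rangle}
-2(\kappa-\kappa^*)\,u_\alpha u_\beta R^{\alpha\langle\mu\nu\rangle\beta}
+\lambda_1\sigma_\lambda{}^{\langle\mu}\sigma^{\nu\rangle\lambda}
+\lambda_2\sigma_\lambda{}^{\langle\mu}\Omega^{\nu\rangle\lambda}\\
&+\lambda_3\Omega_\lambda{}^{\langle\mu}\Omega^{\nu\rangle\lambda}
+\lambda_4\nabla^{\langle\mu}\ln s\,\nabla^{\nu\rangle}\ln s\,,\\
\Pi={}&-\zeta\theta+\zeta\tau_\Pi D\theta+\xi_1\sigma_{\mu\nu}\sigma^{\mu\nu}
+\xi_2\theta^2+\xi_3\Omega_{\mu\nu}\Omega^{\mu\nu}\\
&+\xi_4(\nabla_\perp\ln s)^2+\xi_5R+\xi_6u^\mu u^\nu R_{\mu\nu}\,.
\end{split}
\label{const}
\end{equation}
In any fluid, five constraints fix $\kappa^*,\xi_3,\xi_4,\xi_5,\xi_6$ in terms
of $\kappa,\lambda_3,\lambda_4$ \cite{bh,ms}. We will use only one of them,
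eq.~(2.13) of \cite{ms}:
\begin{equation}
\kappa^*=\kappa-\frac T2\frac{d\kappa}{dT}\,.
\label{kstar}
\end{equation}

For the metric \eqref{bdy}, in matrix notation with mixed indices,
\begin{equation}
\begin{aligned}
R^{\langle\mu\nu\rangle}&\to\tfrac12(\dot\sigma+\theta\sigma)\,,&
u_\alpha u_\beta R^{\alpha\langle\mu\nu\rangle\beta}
&\to\tfrac12\dot\sigma+\tfrac13\theta\sigma+\tfrac14\langle\sigma^2\rangle\,,\\
R&=2\dot\theta+\tfrac43\theta^2+\tfrac14X\,,&
u^\mu u^\nu R_{\mu\nu}&=-\dot\theta-\tfrac13\theta^2-\tfrac14X\,.
\end{aligned}
\end{equation}
Hence
\begin{align}
\cS&=-\eta\sigma+\cI\dot\sigma+\nu\,\theta\sigma
+\Big(\lambda_1-\frac{\kappa-\kappa^*}2\Big)\langle\sigma^2\rangle+O(\del^3)\,,
\label{Shom}\\
\Pi&=-\zeta\theta+\beta X+(\text{terms in }\dot\theta\text{ and }\theta^2)
+O(\del^3)\,,\label{Pihom}
\end{align}
where
\begin{equation}
3\nu=\cI+\eta\tau_\pi^*+\kappa^*\,,\qquad 4\beta=4\xi_1+\xi_5-\xi_6\,.
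\label{nubeta}
\end{equation}
Energy conservation takes the form
\begin{equation}
\Theta_{fl}\equiv\frac{d}{dt}\ln(a^3s)
=-\frac1{sT}\Big(\Pi\theta+\frac12\tr\cS\sigma\Big).
\label{Thfl}
\end{equation}
On functions of $s$ we therefore have $d/dt=(-\theta+\Theta_{fl})\Ds$, with
$\Theta_{fl}=O(\del^2)$. We always use this to eliminate $\dot s$. The remaining
data, namely $s$ and the time derivatives of $\theta$ and $\sigma$ of all orders
including zero, can be chosen independently at any one instant.

\subsection{The horizon}

As in \cite{bhmr,ent}, the bulk solution and the position of its event horizon
are expanded in boundary derivatives. Each order is local in the fluid data and
regular at the horizon. At zeroth order the solution is the equilibrium brane of
entropy density $s(t)$, with $\Sigma$ rescaled by $a(t)$ and $M=\gamma(t)$.

The horizon $r_H(t)$ satisfies $dr_H/dt=f/2$. Its generator
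$\ell=\del_t+\frac12f\del_r$ obeys $\nabla_\ell\ell=k\ell$ with $k=f'(r_H)/2$.
Contracting \eqref{e1} with $\ell^b\ell^c$ gives the focusing equation
\begin{equation}
k\Theta=\frac{d\Theta}{dt}+\frac{\Theta^2}3
+\frac12\Big|\frac{d\Phi_H}{dt}\Big|^2
+\frac14\tr\Big(M_H^{-1}\frac{dM_H}{dt}\Big)^2,\qquad
\Theta\equiv\frac{d\ln v_H}{dt}\,.
\label{ray}
\end{equation}
Let $\phi(s)$ be the equilibrium value of $\Phi_H$. Then
$\Theta=\Theta_2+O(\del^3)$, where
\begin{equation}
\Theta_2=\frac{X}{8\pi T}+\frac{|\Ds\phi|^2\,\theta^2}{4\pi T}\,.
\label{Th2}
\end{equation}
The only first-order scalar is $\theta$, so
$v_H=4Ga^3s\,\big(1+c(s)\theta+O(\del^2)\big)$ for some function $c$. Thus
$\Theta=\Theta_{fl}+d(c\theta)/dt+O(\del^3)$. Neither \eqref{Th2} nor
\eqref{Thfl} contains $\dot\theta$ at second order. Therefore $c=0$, and
\begin{equation}
v_H=4Ga^3s\,\big(1+O(\del^2)\big)\,.
\label{area}
\end{equation}
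Matching the coefficients of $X$ and $\theta^2$ now gives \eqref{kss} and
\begin{equation}
\zeta=\eta\,|\Ds\phi|^2\,.
\label{eo}
\end{equation}
This is the argument of Eling and Oz \cite{eo}. In section \ref{sec:ent} we
carry it to the next order.

\section{Universality beyond the shear viscosity}

\subsection{Inversion of the strain}\label{sec:inv}

Eq.~\eqref{e3} describes an $SL(3,\mathbb R)/SO(3)$ sigma model, as is standard
for reductions on commuting Killing vectors \cite{maison}. Under
\begin{equation}
M\to M^{-1}\,,\qquad f,\ \Sigma,\ \Phi\ \text{fixed}\,,
\label{inv}
\end{equation}
we have $j_b\to-j_b^T$. This preserves $Y_{bc}$ and \eqref{e3}, so it maps
solutions of \eqref{e1}--\eqref{e4} to solutions.\footnote{For an axisymmetric
diagonal metric this is the symmetry $B\to-B$ of the equations in \cite{cy}.}
The position and the regularity of the horizon are unchanged.

Consider the stress tensor. By \eqref{K}, the components $K^t{}_t$ and $K^i{}_i$
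are invariant, and the traceless part of $K^i{}_j$ goes to minus its transpose.
The Ricci tensor of $h_{\mu\nu}$ transforms in the same way. Indeed, its
traceless spatial part is
$(2Nv)^{-1}\frac{d}{dt}\big(vN^{-1}M^{-1}\frac{dM}{dt}\big)$, and its other
components involve $M$ only through $\tr(M^{-1}\frac{dM}{dt})^2$. It follows
that $S_{ct}$ is invariant on homogeneous configurations. Its contribution to
$\cS$ is conjugate to $M^{-1}\delta M$, which again goes to minus its transpose.
Thus every solution with boundary data $(a,\gamma)$ has a partner with data
$(a,\gamma^{-1})$, for which
\begin{equation}
\epsilon\to\epsilon\,,\qquad \Pi\to\Pi\,,\qquad \cS\to-\cS^T\,.
\label{exact}
\end{equation}
No expansion was used. The strain can be large and rapidly varying.

We now apply \eqref{exact} to the constitutive relations. On the background
\eqref{bdy}, the terms of order $n$, including curvature terms, are polynomials
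in $D^p\sigma$ and $D^p\theta$ with $s$-dependent coefficients. On matrices
$D=\frac{d}{dt}+\frac12[\sigma,\cdot\,]$, so by induction $\gamma\to\gamma^{-1}$
sends $D^p\sigma\to-(D^p\sigma)^T$. At a given instant we may choose coordinates
with $\gamma=1$. The $D^p\sigma$ are then arbitrary symmetric traceless
matrices, and \eqref{exact} becomes
\begin{equation}
\begin{split}
\cS\big(s,\{D^p\theta\},\{-D^p\sigma\}\big)
&=-\cS\big(s,\{D^p\theta\},\{D^p\sigma\}\big)\,,\\
\Pi\big(s,\{D^p\theta\},\{-D^p\sigma\}\big)
&=\Pi\big(s,\{D^p\theta\},\{D^p\sigma\}\big)\,.
\end{split}
\label{odd}
\end{equation}
At every order, all terms of even degree in the shear are absent from $\cS$, and
all terms of odd degree are absent from $\Pi$.

At second order this removes the $\langle\sigma^2\rangle$ term in \eqref{Shom},
which proves \eqref{R1}. At third order it removes
$\langle\sigma D\sigma\rangle$ and $\theta\langle\sigma^2\rangle$ from $\cS$,
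and $\tr\sigma^3$ from $\Pi$. At order $n$ it removes, among others, the
$\lfloor n/2\rfloor$ independent structures
$\langle D^p\sigma\,D^{n-2-p}\sigma\rangle$. Each of them is the restriction of
a covariant tensor allowed in the constitutive relation. Its absence is
therefore a nontrivial linear relation among the order-$n$ transport
coefficients.

\subsection{The shear stress}\label{sec:shear}

On the horizon the flux \eqref{flux} equals $v_HM_H^{-1}dM_H/dt$. Integrating
\eqref{e3} from the horizon to a curve $r(t)$ gives the exact relation
\begin{equation}
\cF=v_HM_H^{-1}\frac{dM_H}{dt}-\frac{d}{dt}\int_{r_H}^{r}v\,j_r\,dr\,.
\label{cons}
\end{equation}
This is a nonlinear version of the radial conservation law used by Iqbal and Liu
\cite{univ}. Since $j_r=O(\del)$, at first order it reads
$v(\sigma+fj_r)=v_H\sigma$, or
\begin{equation}
j_r=-\frac1f\Big(1-\frac{v_H}{v}\Big)\sigma+O(\del^2)\,.
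\label{jr}
\end{equation}
Integrating inward from the boundary we get
$M_H=\gamma\,(1+\tau\sigma)+O(\del^2)$. Equivalently,
\begin{equation}
M_H(t)=\gamma(t+\tau)\,\big(1+O(\del^2)\big)\,,\qquad
\tau(s)\equiv\int_{r_H}^\infty\frac{dr}{f}\Big(1-\frac{v_H}{v}\Big).
\label{tau}
\end{equation}
The integral is taken on the equilibrium brane and converges at both ends.
Because $dv_H/dt=O(\del^2)$, it follows that
\begin{equation}
v_HM_H^{-1}\frac{dM_H}{dt}=v_H\sigma+\frac{d}{dt}\big(v_H\tau\sigma\big)
+O(\del^3)\,.
\end{equation}
Insert this and \eqref{jr} into \eqref{cons}, and use \eqref{Sbdy} and
\eqref{area}. The second-order part of $a^3\cS$ is a total derivative:
\begin{equation}
a^3\cS=-\frac{a^3s}{4\pi}\,\sigma+\frac{d}{dt}\big(a^3\cI\sigma\big)+O(\del^3)\,.
\label{Sres}
\end{equation}
We identified the coefficient with $\cI$ by comparing the $\dot\sigma$ term with
\eqref{Shom}. On the equilibrium brane with $a=1$ it is
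\begin{equation}
16\pi G\,\cI=\lim_{\Lambda\to\infty}\bigg[\Lambda^2U
-\int_{r_H}^{r_c}\frac{dr}{f}\Big(v-\frac{v_H^2}{v}\Big)\bigg].
\label{Iint}
\end{equation}
The $\theta\sigma$ term of \eqref{Sres} gives
\begin{equation}
\nu=\cI-\Ds\cI\,,
\label{nu}
\end{equation}
which by \eqref{nubeta} is \eqref{R3}. The absence of $\langle\sigma^2\rangle$
from \eqref{Sres} confirms \eqref{R1}.

\subsection{The entropy production}\label{sec:ent}

To use \eqref{ray} at third order we need $k$ at first order. We can find it
without solving for the scalars. The last term of \eqref{Weq} is of second
order, and so is $dv_H/dt$. Hence
\begin{equation}
\cW'=\del_r\big[(v-v_H)\,\del_t\ln w\big]
-\del_t\big[(v-v_H)\,\del_r\ln w\big]+O(\del^2)\,,
\end{equation}
where the right-hand side may be evaluated on the zeroth-order solution.
Integrate from $r_H$ to $r_c$. Including the motion of the endpoints, the
surface terms are $(v-v_H)\,d\ln w/dt$. At the cutoff this is
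$O(\Lambda^{-1})$. At the horizon it vanishes, since $d\ln w/dt$ stays bounded
along $r=r_H(t)+\varepsilon$ as $\varepsilon\to0$. Using \eqref{static} and
\eqref{tau} in the remaining integral, we obtain
\begin{equation}
\cW(\infty)-\cW(r_H)=-v_H\frac{d}{dt}\big(4\pi T\tau\big)+O(\del^2)\,.
\label{Wint}
\end{equation}
The two values of $\cW$ are known. From its definition,
$\cW(r_H)=v_H\big(2k-\frac43\Theta+\frac23\theta\big)$. From \eqref{Wbdy} and
\eqref{area}, $\cW(\infty)=4\pi v_H(T-\zeta\theta/s)+O(\del^2)$. Therefore
\begin{equation}
k=2\pi T+\frac{d}{dt}\big(2\pi T\tau\big)
-\Big(\frac13+\frac{\zeta}{2\eta}\Big)\theta+O(\del^2)\,.
\label{k}
\end{equation}

The same model-dependent integral $\tau$ appears in \eqref{tau} and in
\eqref{k}. It can be removed from both by labelling the horizon with
$\tilde t=t+\tau$. Eq.~\eqref{ray} keeps its form under this change of
parameter, with
$\tilde k=(1+\dot\tau)^{-1}\big(k-\frac{d}{dt}\ln(1+\dot\tau)\big)$. We evaluate
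all fluid data at time $\tilde t$ and drop the tildes. The horizon data are now
\begin{equation}
k=2\pi T-\Big(\frac13+\frac\zeta{2\eta}\Big)\theta\,,\quad
M_H=\gamma\,,\quad \Phi_H=\phi+\theta\,\phi_1\,,\quad v_H=4Ga^3s\,,
\label{hdata}
\end{equation}
each up to $O(\del^2)$. The function $\phi_1(s)$ will not be needed. In
\eqref{ray} we have $\tr(M_H^{-1}dM_H/dt)^2=X+O(\del^4)$ and
\[
\frac{d\Phi_H}{dt}=(-\theta+\Theta_2)\,\Ds\phi+\frac{d}{dt}(\theta\phi_1)
+O(\del^3)\,.
\]
With \eqref{eo}, the third-order part of \eqref{ray} is
\begin{equation}
2\pi T\,\Theta_3=\frac{d\Theta_2}{dt}
+\Big(\frac13-\frac{\zeta}{2\eta}\Big)\theta\,\Theta_2
-\theta\,\Ds\phi\cdot\frac{d}{dt}(\theta\phi_1)\,.
\end{equation}
The last term does not involve the shear at this order. The terms that do are
\begin{equation}
\Theta_3\big|_\sigma=\frac1{16\pi^2T^2}\Big[\dot X
+\Big(\frac13+c_s^2-\frac\zeta{2\eta}\Big)\theta X\Big].
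\label{Th3}
\end{equation}
On the fluid side, \eqref{Shom}--\eqref{Thfl} and \eqref{R1} give
\begin{equation}
\Theta_{fl,3}\big|_\sigma=-\frac1{4sT}\Big[\cI\dot X+(4\beta+2\nu)\,\theta X\Big].
\label{Thfl3}
\end{equation}

By \eqref{hdata}, $\Theta-\Theta_{fl}$ is the time derivative of a local scalar
that starts at second order. Its second-order part is a combination of
$\dot\theta$, $\theta^2$ and $X$. So \eqref{Th3} and \eqref{Thfl3} can differ
only by $C\dot X-(\Ds C)\,\theta X$, for some function $C(s)$. In an expression
$A\dot X+B\,\theta X$, the combination $B+\Ds A$ is insensitive to such a term.
Equating its two values, and using $\Ds T=c_s^2T$, we find
\begin{equation}
\frac1{16\pi^2T^2}\Big(\frac13-c_s^2-\frac\zeta{2\eta}\Big)
=-\frac1{4sT}\Big[4\beta+2\nu+\Ds\cI-(1+c_s^2)\,\cI\Big].
\end{equation}
Substituting \eqref{nu} and $s=4\pi\eta$ gives \eqref{R4}.

For conformal holographic fluids, Haehl, Loganayagam and Rangamani \cite{hlr}
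interpreted $\kappa=2\lambda_1$ as the absence of entropy production at third
order. Eq.~\eqref{Th3} shows what remains of this away from conformality. Up to
a total derivative,
\begin{equation}
\Theta_3\big|_\sigma\simeq-\frac{1}{32\pi^2T^2}
\Big[\frac\zeta\eta-2\Big(\frac13-c_s^2\Big)\Big]\,\theta\,\tr\sigma^2\,.
\label{cubic}
\end{equation}
There is never a $\tr\sigma^3$ term. The mixed term can be removed by a local
redefinition of the entropy if and only if the bound of \cite{b07} is saturated.

\subsection{The coupling to vorticity}\label{sec:vort}

Homogeneous flows have no vorticity, so $\lambda_2$ requires another source.
Take the boundary metric
\begin{equation}
-\vartheta^2+dx^2+(dy+\cA)^2+dz^2\,,\qquad \vartheta=dt-b(z)\,dx\,,
\end{equation}
and work to linear order in each of $b$ and $\cA$. We compare two cases. In case
(i), $b=0$ and $\cA=h(z)\,dx$. In case (ii), $\cA=Et\,dz$, where the constant
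$E$ counts as one derivative. The fluid stays at rest in both. At second order
\eqref{const} gives (see eq.~(2.12) of \cite{kp})
\begin{equation}
\text{(i)}\quad T^x{}_y=-\frac\kappa2\,\del_z^2h\,,\qquad
\text{(ii)}\quad T^x{}_y=
\Big(\frac{\eta\tau_\pi+\kappa^*}2-\frac{\lambda_2}4\Big)E\,\del_zb\,.
\label{kubo}
\end{equation}

For $\cA=0$ the bulk solution is the equilibrium brane with $dt$ replaced by
$\vartheta$, up to terms of order $\del_z^2b$. Indeed, the replacement is a
coordinate transformation when $d\vartheta=0$. A first-order correction would
thus have to be linear in the antisymmetric spatial tensor $d\vartheta$, and
$O(3)$ symmetry allows no such correction to the metric or the scalars. The
inverse metric on the $(t,r,x,z)$ space is
\begin{equation}
2\,\del_t\del_r+f\,\del_r^2+\Sigma^{-2}\big[(\del_x+b\,\del_t)^2+\del_z^2\big].
\label{invm}
\end{equation}

Now extend $\cA$ into the bulk as the Kaluza-Klein field of the $y$ direction,
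with $F=d\cA$. The $x$ component of its equation of motion is
\begin{equation}
\del_t(\Sigma^5F^{tx})+\del_r(\Sigma^5F^{rx})+\del_z(\Sigma^5F^{zx})=0\,.
\label{max}
\end{equation}
We treat it as in calculations of DC conductivities \cite{dg}. In both cases the
bulk $\cA$ differs from its boundary value by an $O(\del)$ one-form whose
components depend only on $r$ and $z$. So $F$ is stationary and $F_{tx}=0$. From
\eqref{invm},
\begin{equation}
F^{rx}=\frac{f}{\Sigma^2}\,(F_{rx}+bF_{rt})\,,\qquad
F^{zx}=\frac{\cB}{\Sigma^4}+O(\del^2)\,,
\end{equation}
with $\cB=\del_zh$ in case (i) and $\cB=-bE$ in case (ii). The neglected
corrections to the background multiply $F$, and so are of third order.
Regularity makes $F^{rx}$ vanish at the horizon. Integrating \eqref{max},
\begin{equation}
\Sigma^5F^{rx}\big|_{r_c}=-\del_z\cB\int_{r_H}^{r_c}\Sigma\,dr\,.
\end{equation}
The extrinsic curvature contributes $-\Sigma^5F^{rx}$ to $16\pi G\,T^x{}_y$. The
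counterterm $UR$ contains $-\frac14U\Sigma^2F^2$ and contributes
$-\Lambda^2U\del_z\cB$. Thus $T^x{}_y$ is the same multiple of $\del_z\cB$ in the
two cases. Case (i) of \eqref{kubo} identifies this multiple as $-\kappa/2$,
with
\begin{equation}
8\pi G\,\kappa=\lim_{\Lambda\to\infty}\bigg[\Lambda^2U
-\int_{r_H}^{r_c}\Sigma\,dr\bigg].
\label{kappa}
\end{equation}
Case (ii) then gives $2\eta\tau_\pi+2\kappa^*-\lambda_2=2\kappa$, which is
\eqref{R2}. Combining it with \eqref{R1} proves the Haack-Yarom identity
\eqref{hy}.

\subsection{The bound}

The counterterms cancel in $\lambda_2=2\cI-\kappa$. Use $w=f/\Sigma^2$ as the
radial coordinate. By \eqref{static}, $dr=\Sigma^5dw/(4\pi Tv_H)$.
Eqs.~\eqref{Iint} and \eqref{kappa} then give
\begin{equation}
\lambda_2=-\frac{\eta}{2\pi T}\int_0^1\frac{dw}{w}
\Big[\frac{1-w}{\psi^{3/2}}-1\Big],\qquad
\psi\equiv\Big(\frac{\Sigma_H}{\Sigma}\Big)^4.
\label{l2}
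\end{equation}
The same change of variable gives $d\psi/dw=-\Sigma_H\Sigma'/(\pi T)$. The $rr$
component of \eqref{e1} is $\Sigma''=-\frac16\Sigma|\Phi'|^2\le0$, so $\psi$ is
a convex function of $w$. Since $\psi(0)=1$ and $\psi(1)=0$, we have
$\psi\le1-w$. The integral in \eqref{l2} is therefore at least
\begin{equation}
\int_0^1\frac{dw}{w}\Big[\frac1{\sqrt{1-w}}-1\Big]=2\ln2\,.
\end{equation}
This proves \eqref{bound}. Equality requires $\Sigma''=0$ everywhere, and hence
$\Phi\equiv0$. In that case we recover the $\mathcal N=4$ value \cite{bhmr}. For
the $\Ns$ plasma the inequality is strict whenever a mass is nonzero.

The relations also give the other dynamical coefficients of the shear stress.
Using \eqref{kstar} in \eqref{R1}--\eqref{R3},
\begin{equation}
\lambda_1=\frac T4\frac{d\kappa}{dT}\,,\qquad
\eta\tau_\pi=2\lambda_1+\frac{\lambda_2}2\,,\qquad
\eta\tau_\pi^*=2(1-3c_s^2)\lambda_1+\lambda_2-\frac32\Ds\lambda_2\,.
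\label{flat}
\end{equation}
All of them follow from the two background integrals \eqref{kappa} and
\eqref{l2}.

\subsection{Chemical potentials}

Add Maxwell terms $-\frac14Z_{pq}(\Phi)H^p\cdot H^q$, with $H^p=dC^p$, to the
Lagrangian in \eqref{action}. We keep the scalars neutral, and include neither
Chern-Simons terms nor external field strengths. The new terms in \eqref{const}
contain transverse gradients of the ratios of the chemical potentials to $T$.
These gradients vanish on all the flows used above.

In a homogeneous solution only $H^p_{rt}$ is nonzero. Its equation of motion
does not involve $M$. It adds $M$-independent terms to \eqref{e2} and
\eqref{e4}, and an $M$-independent multiple of $q_{bc}$ to \eqref{e1}.
Eqs.~\eqref{e3} and \eqref{ray} are unchanged. The comoving charges $a^3\rho_p$
are constant, so $\Ds$ is replaced by $s\,\del_s+\rho_p\,\del_{\rho_p}$. The
derivations of \eqref{area} and of the results of sections \ref{sec:inv} and
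\ref{sec:shear} then apply as written.

In section \ref{sec:vort} the background potentials are $C^p_t(r)\,\vartheta$,
with $C^p_t(\infty)=0$. Eq.~\eqref{max} acquires a source proportional to
$Z_{pq}H^{p\,xA}\del_AC^q_y$. The background components $H^{p\,xA}$ are $O(b)$,
so the source is absent in case (i). In case (ii) we need $C^q_y$ only at $b=0$.
There it vanishes, because the reflection $z\to-z$ reverses $E$ and leaves
$C^q_y$ unchanged. So \eqref{max} is not modified.

Thus \eqref{odd}, \eqref{R1}--\eqref{R3} and \eqref{hy} hold for charged
non-conformal plasmas as well. We do not claim \eqref{R4} or \eqref{bound} at
nonzero density, since both rely on \eqref{Weq}.

\subsection{Two checks and the high temperature limit}

The derivation of \eqref{R4} used the asymptotics only through the form of the
counterterms and the vanishing of $v\,d\ln w/dt$ at the cutoff. We can therefore
test it on two fluids for which $\beta$ can be found by other means.

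The first is the torus reduction of the $d$-dimensional conformal fluid
\cite{ks}. It has $c_s^2=1/(d-1)$, $\zeta=2\eta(\frac13-c_s^2)$ and
$\cI\propto s/T$, so \eqref{R4} predicts $\beta=0$. In the parent fluid the
coefficient of $\langle\sigma^2\rangle$ on homogeneous flows is
$\lambda_1-(d-2)\kappa/4$. This vanishes for the known values
$\lambda_1=d\eta/(8\pi T)$ and $\kappa=d\eta/(2\pi(d-2)T)$ \cite{arb}. The
reduction thus produces no $X$ term in $\Pi$, as predicted.

In the second example the bracket in \eqref{R4} is nonzero. Take pure gravity,
$\Sigma=r$ and $f=r^2-r_H^4/r^2$, with a Dirichlet wall at $r=1$ and no
counterterms. Set $8\pi G=1$ and $N_0=(1-r_H^4)^{1/2}$, and use proper time on
the wall. Then
\begin{equation}
\epsilon=-3N_0\,,\quad T=\frac{r_H}{\pi N_0}\,,\quad \eta=\frac{r_H^3}2\,,\quad
\zeta=0\,,\quad \frac13-c_s^2=-\frac{2r_H^4}{3N_0^2}\,,
\end{equation}
and the integral in \eqref{Iint} gives
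\begin{equation}
\cI=-\frac{N_0}4\Big(1-r_H^2+r_H^2\ln\frac2{1+r_H^2}\Big).
\end{equation}
Eq.~\eqref{R4} predicts
\begin{equation}
4\beta=\frac{1-r_H^6}{6N_0}+\frac{r_H^6}{3N_0}=\frac{1+r_H^6}{6N_0}\,.
\label{wall}
\end{equation}
Independently, the Gauss constraint on the wall is
$\frac13(T^\mu{}_\mu)^2-T^{\mu\nu}T_{\mu\nu}=R+12$. It gives
$\Pi=-(R+\tr\cS^2)/(2\epsilon)$ exactly. Hence $4\beta=(1+4\eta^2)/(6N_0)$, in
agreement with \eqref{wall}.

Finally, consider the $\Ns$ plasma with $m_b=m_f=m\ll T$. Near the boundary
$\chi\simeq m/(2\Sigma)$, while $\alpha=O(m^2)$ does not affect the metric at
order $m^2$ \cite{bl2,bdkl}. The equation for $\Sigma''$ gives
$\Sigma'=1+m^2/(6\Sigma^2)+\dots$, so the integral in \eqref{kappa} contains
$-\frac16m^2\ln\Lambda$. By dimensional analysis this appears as
$-\frac16m^2\ln(\Lambda/T)$. In the scheme of \cite{b04}, $U$ has no term linear
in $\alpha$, and $\Lambda^2U$ is independent of $T$ as $\Lambda\to\infty$.
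Eq.~\eqref{flat} then gives
\begin{equation}
\lambda_1=\frac{N_c^2T^2}{16}\Big[1-\frac{m^2}{6\pi^2T^2}
+o\Big(\frac{m^2}{T^2}\Big)\Big].
\end{equation}
Let $\delta=\Gamma(3/4)^4m^2/(\pi^4T^2)$. To leading order,
$s=\frac12\pi^2N_c^2T^3(1-\delta)$ \cite{b04} and
$\chi_H=\Gamma(3/4)^2m/(2\pi^{3/2}T)$ \cite{bdkl}. Therefore
$\frac13-c_s^2=\frac29\delta$ and, by \eqref{eo},
$\zeta/\eta=\frac{2\pi}9\delta$. The last term of \eqref{R4} is
\begin{equation}
\frac{1}{2\pi T}\Big[\zeta-2\eta\Big(\frac13-c_s^2\Big)\Big]
=\frac{(\pi-2)\,\Gamma(3/4)^4}{72\pi^4}\,N_c^2m^2+o(m^2)\,.
\end{equation}
So the $\Ns$ plasma, unlike the $\mathcal N=4$ plasma, has the irreducible
third-order entropy production \eqref{cubic}.

\section{Conclusion}

The mass independence of $\eta/s$ found in \cite{b04} is the first of an
infinite set of universal statements about the $\Ns$ plasma at infinite
coupling. At second order we derived the four relations \eqref{R1}--\eqref{R4},
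and with them the Haack-Yarom identity, for all flows of the form
\eqref{action}. At higher orders we derived the selection rule \eqref{odd}. We
also showed that the conformal plasma minimizes $-T\lambda_2/\eta$ in this
class.

We have not computed $\tau_\Pi$ and $\xi_2$, which involve the first-order
scalar profile, or the equilibrium coefficients $\lambda_3$ and $\lambda_4$. The
last of these is needed, through $\xi_6$, to extract a number for $\xi_1$ from
\eqref{R4}. Nor have we shown that our list of universal relations is complete.
The forms of \eqref{R4} and \eqref{bound} at nonzero chemical potential remain
open.

\end{document}
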